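\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\p}{\mathfrak p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Frobenius traces up to sign]{Recovering abelian varieties\\ from their Frobenius traces up to sign}
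\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the absolute values of the Frobenius traces determine an abelian variety over a number field up to quadratic twist. They do so for all geometrically simple abelian varieties of dimension $g$ if and only if $g$ is odd. When the geometric endomorphism algebra is a field, we compute the obstruction in terms of two Brauer groups. For an arbitrary abelian variety the obstruction disappears over the endomorphism field, and for a surface it can only occur if at least half of the traces vanish.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $A$ and $A'$ be nonzero abelian varieties over a number field $k$. We call $A'$ a \emph{quadratic twist} of $A$ if it is $k$-isogenous to the twist $A_\chi$ by a character $\chi\colon G_k\to\{\pm1\}$. In that case their Frobenius traces satisfy
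\begin{equation}\label{T}
a_\p(A')=\pm a_\p(A)\qquad\text{for a set of primes $\p$ of density $1$.}
\end{equation}
Fit\'e \cite{Fit21} studied the converse in dimension at most $3$, under the stronger hypothesis that the whole Frobenius polynomials agree up to the substitution $T\mapsto\pm T$. He showed that \eqref{T} is insufficient already for surfaces. We prove that it nevertheless suffices for large classes of abelian varieties of unbounded dimension.

\begin{theorem}\label{main}
Let $g\geq1$.
\begin{enumerate}[i)]
\item If $g$ is odd, $A$ is geometrically simple of dimension $g$, and \eqref{T} holds, then $A'$ is a quadratic twist of $A$.
\item If $g$ is even, there are geometrically simple abelian varieties of dimension $g$ over $\Q$ that satisfy \eqref{T} and are not quadratic twists.
\end{enumerate}
\end{theorem}

Write $K/k$ for the endomorphism field of $A$, the smallest extension over which all geometric endomorphisms are defined, and put $\Gamma=\Gal(K/k)$. Part i) rests on the following theorem, in which $A$ need not be simple.

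\begin{theorem}\label{general}
Assume \eqref{T}. Then $A'_K$ is a quadratic twist of $A_K$. If moreover $[K:k]$ is odd and $\End^0(A)$ is a product of division algebras of odd degree over their centers (for example, if it is commutative), then $A'$ is a quadratic twist of~$A$.
\end{theorem}

If $E=\End^0(A_\Qbar)$ is a field, then $\Gamma$ is also the Galois group of $E$ over $F=\End^0(A)$. A class in $H^2(\Gamma,\{\pm1\})$ therefore defines two crossed product algebras, one over $F$ and one over $k$.

\begin{theorem}\label{brauer}
Suppose that $\End^0(A_\Qbar)$ is a field. The abelian varieties $A'$ satisfying \eqref{T}, taken up to quadratic twist, are in bijection with
$$
\ker\bigl(H^2(\Gamma,\{\pm1\})\longrightarrow \Br(F)\times\Br(k)\bigr).
$$
If $\dim A'=\dim A$, then \eqref{T} holds as soon as $a_\p(A')=\pm a_\p(A)$ on a set of upper density greater than $1-1/(2[K:k])$.
\end{theorem}

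Finally, let $K_0/k$ be the largest Galois subextension of $K/k$ such that $a_\p(A)=0$ for almost all $\p$ that do not split completely in $K_0$.

\begin{theorem}\label{surfaces}
If $A$ is an abelian surface and \eqref{T} holds, then $A'_{K_0}$ is a quadratic twist of $A_{K_0}$. In particular, $A'$ is a quadratic twist of $A$ if $a_\p(A)\neq0$ on a set of upper density greater than $1/2$.
\end{theorem}

These results fall short of a complete classification. Beyond Theorem \ref{general}, we give no criterion for geometrically nonsimple varieties of dimension at least $3$, or for varieties of even dimension at least $4$ with noncommutative geometric endomorphism algebra.

\subsection{Previous results}
For elliptic curves, \eqref{T} is the same as the hypothesis on Frobenius polynomials. See \cite{Raj98,Ram00} and \cite[\S1.2]{Fit21} for this case, and \cite{CHW24} for quantitative versions. In every dimension, results of Rajan \cite{Raj98} and of Patankar and Rajan \cite[Thm.~3.1]{PR10} show that \eqref{T} forces $A_\Qbar$ and $A'_\Qbar$ to be isogenous. The first assertion of Theorem \ref{general} is proved in \cite[\S3]{Fit21} under the hypothesis on polynomials together with a connectedness assumption. The case $\End^0(A_\Qbar)=\Q$ is also treated in that article.

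Ambrosi, Coppola and Fit\'e \cite{ACF25} assume that $A$ and $A'$ are quadratic twists over almost all completions of $k$. They give a cohomological criterion for the existence of a global twist, and geometrically simple counterexamples in dimension $p-1$ for primes $p\equiv13\pmod{24}$. The cohomological part of the proof of Theorem~\ref{brauer} adapts their argument. Twists of higher order are studied in \cite{CLL26}.

In \S\ref{threefold} we show that Theorem \ref{surfaces} fails for threefolds. That example, defined over $\Q(\sqrt{-6})$, even satisfies the hypothesis on polynomials. Hence the three-dimensional case of \cite[Thm.~1.1]{Fit21} does not hold over every number field. We do not use that theorem.

\subsection{Outline of the article}
In \S\ref{gen} we convert the signs in \eqref{T} into a function $\eps$ on $G_k$. It is uniquely determined only on a certain subset, and the problem is to extend it from that subset to a character. In \S\ref{odd} we do this for odd $[K:k]$, by comparing multiplicities modulo $2$. A reduced norm argument then gives Theorem~\ref{main}~i). Theorems \ref{brauer} and \ref{surfaces} are proved in \S\ref{comm} and \S\ref{surf}. The examples are in \S\ref{examples}.

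\subsection{Notation and terminology}
We write $G_L=\Gal(\Qbar/L)$ and $\Hom^0=\Hom\otimes\Q$. ``Almost all'' refers to a set of density $1$. Quadratic characters may be trivial. Set
$$
D=\End^0(A_\Qbar),\qquad D'=\End^0(A'_\Qbar),\qquad H=\Hom^0(A_\Qbar,A'_\Qbar).
$$
The group $G_k$ acts on these spaces through finite quotients, and $\Gamma$ acts faithfully on~$D$.

\section{Generalities}\label{gen}

\subsection{Averages over components}
Fix a prime $\ell$ and an embedding $\Q_\ell\subset\C$. Let $V$ and $V'$ be the $\ell$-adic Tate modules of $A$ and $A'$, with scalars extended to~$\C$. Let $\cG$ be the Zariski closure of the image of $G_k$ in $\GL(V)\times\GL(V')$. By Faltings \cite{Fal83}, its identity component $\cG^0$ is reductive, and $H\otimes\C\simeq\Hom_{\cG^0}(V,V')$ as $G_k$-modules. The same holds for $D$ and $D'$.

For $s\in G_k$, let $\cG_s$ be the component of $\cG$ containing the image of $s$. A fixed maximal compact subgroup of $\cG$ meets $\cG_s$ in a Zariski dense subset $C_s$, which carries an invariant probability measure. Averaging over $C_1$ is the projection onto $\cG^0$-invariants. Thus, for algebraic representations $W_1,W_2$ of $\cG$,
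\begin{equation}\label{avg}
\int_{C_s}\overline{\Tr_{W_1}}\,\Tr_{W_2}=\Tr\bigl(s\mid\Hom_{\cG^0}(W_1,W_2)\bigr).
\end{equation}
This is a componentwise form of the moment formulas in \cite{CFS19}. In particular,
$$
t(s):=\Tr(s\mid D)=\int_{C_s}|\Tr_V|^2
$$
is nonnegative, and it is zero exactly when $\Tr_V$ vanishes identically on $\cG_s$.

We call $s$ \emph{visible} if $t(s)\neq0$. This depends only on $A$ and on the image of $s$ in $\Gamma$, and every element of $G_K$ is visible. The Zariski closure of the image of any neighborhood of $s$ contains $\cG_s$. So, by the Chebotarev density theorem, $G_{K_0}$ is the subgroup generated by the visible elements.

\subsection{The sign function}

\begin{lemma}\label{sign}
Condition \eqref{T} holds if and only if for every $s\in G_k$ there is $\eps(s)\in\{\pm1\}$ such that $\Tr_{V'}=\eps(s)\Tr_V$ on $\cG_s$. In that case:
\begin{enumerate}[i)]
\item On visible elements, $\eps$ is uniquely determined and invariant under conjugation.
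\item For a quadratic character $\chi$, the variety $A'$ is isogenous to $A_\chi$ if and only if $\chi(s)=\eps(s)$ for every visible $s$.
\item Condition \eqref{T} holds over every finite extension of $k$, with the same signs $\eps(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chebotarev and continuity, \eqref{T} gives $\Tr_{V'}^2=\Tr_V^2$ on $G_k$, hence on~$\cG$. Each $\cG_s$ is an irreducible variety, so one of the functions $\Tr_{V'}\pm\Tr_V$ vanishes on it. The converse is clear, as are i) and iii). By Faltings, $A'$ is isogenous to $A_\chi$ exactly when $\Tr_{V'}=\chi\Tr_V$ on $G_k$. Since $\chi$ is locally constant, this is equivalent to $\Tr_{V'}=\chi(s)\Tr_V$ on $\cG_s$ for every $s$, which proves ii).
\end{proof}

Assume \eqref{T} for the rest of this section. Taking $s=1$ gives $\dim A'=\dim A$ and $\eps(1)=1$. By \eqref{avg}, every algebraic representation $W$ of $\cG$ satisfies
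\begin{equation}\label{W}
\Tr\bigl(s\mid\Hom_{\cG^0}(W,V')\bigr)=\eps(s)\Tr\bigl(s\mid\Hom_{\cG^0}(W,V)\bigr).
\end{equation}
In the same way,
\begin{equation}\label{H}
\Tr(s\mid H)=\eps(s)t(s),\qquad \Tr(s\mid D')=t(s).
\end{equation}

\begin{proposition}\label{overK}
Every $s\in G_K$ acts on $H$ as the scalar $\eps(s)$. Hence $\eps|_{G_K}$ is a quadratic character, invariant under conjugation by $G_k$, and $A'_K$ is isogenous to the twist of $A_K$ by it.
\end{proposition}

\begin{proof}
Taking $s=1$ in \eqref{H} gives $\dim H=\dim D$. So for $s\in G_K$ we have $\Tr(s\mid H)=\eps(s)\dim H$. An operator of finite order with this trace is the scalar $\eps(s)$. The rest follows from Lemma \ref{sign}.
\end{proof}

\section{Odd degree and odd dimension}\label{odd}

\subsection{Proof of Theorem \ref{general}}
The first assertion is Proposition \ref{overK}. Suppose that the additional hypotheses hold. Compose $\eps|_{G_K}$ with the transfer $G_k^{\rm ab}\to G_K^{\rm ab}$ to obtain a quadratic character of $G_k$. By conjugation invariance, its restriction to $G_K$ is $\eps^{[K:k]}=\eps$. After twisting $A'$ by this character, we may assume that $G_K$ acts trivially on $H$.

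Let $W$ be an irreducible constituent of the $G_k$-module $V$, and let $m$ and $m'$ be its multiplicities in $V$ and $V'$. The hypothesis on $\End^0(A)$ makes $\End_{G_k}(V)$ a product of matrix algebras of odd size, so $m$ is odd.

The spaces $\Hom_{\cG^0}(W,V)$ and $\Hom_{\cG^0}(W,V')$ are direct summands of $D\otimes\C$ and $H\otimes\C$. They are therefore representations of $\Gamma$. If $\alpha$ and $\alpha'$ are their characters, then \eqref{W} gives $\alpha'(\gamma)=\pm\alpha(\gamma)$ for every $\gamma\in\Gamma$. It follows that
$$
|\Gamma|\,(m-m')=\sum_{\gamma\in\Gamma}\bigl(\alpha(\gamma)-\alpha'(\gamma)\bigr)
$$
is twice an algebraic integer. Since $|\Gamma|$ and $m$ are odd, $m'$ is odd, and so $m'\neq0$.

By Faltings, every $k$-simple factor of $A$ is thus an isogeny factor of $A'$. These factors are pairwise nonisogenous, because $\End^0(A)$ is a product of division algebras. Hence $A$ is an isogeny factor of $A'$. They have the same dimension, so they are isogenous. \qed

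\subsection{Proof of Theorem \ref{main} i)}
Here $D$ is a division algebra. Let $Z$ be its center and write $[D:Z]=d^2$. Any division subalgebra of $D$ acts on $H_1(A(\C),\Q)$, so its dimension over $\Q$ divides $2g$. As $4\nmid 2g$, it has odd degree over its center. In particular $d$ is odd, and the hypothesis of Theorem \ref{general} on endomorphisms holds over every finite extension of $k$. We may therefore assume that $|\Gamma|$ is even.

We first describe $\Gamma$. By the Skolem--Noether theorem, the kernel of $\Gamma\to\Aut(Z)$ embeds in $D^\times/Z^\times$. An element of order $2$ in the latter group would generate a quadratic extension of $Z$ inside $D$, which is impossible for odd $d$. So the kernel has odd order, and $[Z:\Q]$ is even. A totally real subfield of $D$ has degree dividing $g$. Hence $Z$ is a CM field, and $[Z:\Q]\equiv2\pmod4$.

Complex conjugation $c$ is central in $\Aut(Z)$. Consequently $\Aut(Z)$ is the direct product of $\langle c\rangle$ and a group of odd order. Let $N/k$ be the quadratic extension cut out by the resulting surjection $\Gamma\to\langle c\rangle$. Then $[K:N]$ is odd, and every involution of $\Gamma$ acts on $Z$ as $c$.

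An element of $G_k$ outside $G_N$ acts nontrivially on $Z$. It therefore permutes the simple factors of $D\otimes\C$ without fixing any, and has trace $0$ on $D$. Thus all visible elements lie in $G_N$.

By Theorem \ref{general} over $N$, there is a quadratic character $\chi$ of $G_N$ that agrees with $\eps$ on visible elements. By Lemma \ref{sign}, it is enough to extend $\chi$ to a quadratic character of $G_k$. Since $[K:N]$ is odd, a quadratic character of $G_N$ is determined by its restriction to $G_K$. Hence $\chi$ is invariant under conjugation by $G_k$. Choose $\tau\in G_k$ mapping to an involution of $\Gamma$. Then $\tau\notin G_N$ and $\tau^2\in G_K$. If $\eps(\tau^2)=1$, we can extend $\chi$ by setting $\chi(\tau)=1$.

By Proposition \ref{overK}, $H$ contains an isogeny $f$. Write $\tau(f)=f\circ u$ with $u\in D^\times$. The same proposition gives
$$
\eps(\tau^2)f=\tau^2(f)=f\circ u\,\tau(u).
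$$
Taking reduced norms, we obtain
$$
\eps(\tau^2)^d=\Nrd(u)\cdot c(\Nrd(u)).
$$
The right-hand side is totally positive and $d$ is odd, so $\eps(\tau^2)=1$. \qed

\section{Commutative endomorphism algebras}\label{comm}

In this section $D=E$ is a field. The $k$-isogeny classes of abelian varieties geometrically isogenous to $A$ are classified by $H^1(G_k,E^\times)$; see \cite[\S1.2]{ACF25}. Quadratic twisting is translation by the image of $H^1(G_k,\{\pm1\})$. If $A'$ corresponds to a cocycle $x$, then $H$ is a line over $E$ on which $G_K$ acts by the character $x|_{G_K}$.

\begin{lemma}\label{cocycle}
The twist of $A$ by $x$ satisfies \eqref{T} if and only if $x(G_K)\subseteq\{\pm1\}$.
\end{lemma}

\begin{proof}
Necessity is Proposition \ref{overK}. Conversely, if $x(G_K)\subseteq\{\pm1\}$, then the traces agree up to sign on $G_K$. Since $E$ is commutative, $D'\simeq D$ as $G_k$-modules. A nontrivial automorphism of $E$ has trace $0$ on $E$. So both $\Tr_V$ and $\Tr_{V'}$ vanish outside $G_K$.
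\end{proof}

\begin{proof}[Proof of Theorem \ref{brauer}]
Put $P=E^\times/\{\pm1\}$. The long exact cohomology sequence identifies the twists of $A$, up to quadratic twist, with the kernel of
$$
\delta\colon H^1(G_k,P)\longrightarrow H^2(G_k,\{\pm1\})=\Br(k)[2].
$$
Every $A'$ satisfying \eqref{T} is a twist of $A$, by Proposition \ref{overK}. By Lemma \ref{cocycle} and inflation--restriction, these twists correspond to the classes in $\ker\delta$ that lie in $H^1(\Gamma,P)$. Hilbert's Theorem 90 for $E/F$ gives
$$
H^1(\Gamma,P)\simeq\ker\bigl(H^2(\Gamma,\{\pm1\})\to H^2(\Gamma,E^\times)\bigr),
$$
and $H^2(\Gamma,E^\times)$ is a subgroup of $\Br(F)$. Under this isomorphism $\delta$ becomes inflation to $G_k$. This proves the first assertion.

For the second, let $X$ be the set of $s\in G_k$ such that $\Tr_{V'}^2=\Tr_V^2$ identically on~$\cG_s$. If a closed conjugation-invariant subset of $\cG$ contains no component, then the primes with Frobenius in it have density zero \cite[Thm.~10]{Ser81}, \cite{Raj98}. So $X$ has Haar measure greater than $1-1/(2[K:k])$, and it contains more than half of~$G_K$.

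For $s\in X\cap G_K$, formula \eqref{avg} gives $\Tr(s\mid H)=\pm[E:\Q]$. Hence $H\neq0$. As $A$ is geometrically simple and the dimensions agree, $A'$ is the twist of $A$ by some cocycle $x$. The value of the trace then shows that $x(s)=\pm1$ for $s\in X\cap G_K$. The subgroup of $G_K$ on which $x=\pm1$ thus has index less than $2$, and Lemma \ref{cocycle} applies.
\end{proof}

\begin{corollary}\label{cyclic}
Suppose that $\Gamma$ is cyclic of even order. There is an $A'$ satisfying \eqref{T} that is not a quadratic twist of $A$ if and only if $-1$ is a norm in both $E/F$ and $K/k$.
\end{corollary}

\begin{proof}
The group $H^2(\Gamma,\{\pm1\})$ has order $2$. Its generator maps to the cyclic algebras $(E/F,-1)$ and $(K/k,-1)$.
\end{proof}

\section{Abelian surfaces}\label{surf}

We prove Theorem \ref{surfaces}. Replacing $k$ by $K_0$, we may assume that the visible elements generate $G_k$. We must find a quadratic character that agrees with $\eps$ on them.

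\subsection{Isotypic components}
By Proposition \ref{overK}, $V$ and $V'$ are isomorphic as representations of $\cG^0$. Write
$$
V=\bigoplus_{U\in\Omega}U\otimes M_U,\qquad V'=\bigoplus_{U\in\Omega}U\otimes M'_U,
$$
where $\Omega$ is the set of their irreducible $\cG^0$-constituents. The group $G_k$ permutes $\Omega$. If $s$ fixes $U$, it acts on the corresponding summands as $u\otimes\theta_U(s)$ and $u\otimes\theta'_U(s)$, with the same $u\in\GL(U)$. The pair $(\theta_U(s),\theta'_U(s))$ is determined up to a common scalar. Some power of $s$ maps into $\cG^0$, so we may normalize both members of the pair to have finite order.

Now $D\otimes\C=\prod_U\End(M_U)$ and $H\otimes\C=\prod_U\Hom(M_U,M'_U)$. Hence \eqref{H} gives
$$
\sum_{sU=U}\bigl|\Tr\theta'_U(s)-\eps(s)\Tr\theta_U(s)\bigr|^2
=\Tr(s\mid D')-2\eps(s)\Tr(s\mid H)+t(s)=0.
$$
That is,
\begin{equation}\label{block}
\Tr\theta'_U(s)=\eps(s)\Tr\theta_U(s)\qquad\text{whenever $s$ fixes $U$.}
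\end{equation}
In particular, if $\dim M_U=1$, then on the stabilizer of $U$ the function $\eps$ equals the character $\theta'_U/\theta_U$.

\subsection{The commutative case}
Suppose that $D$ is commutative. Then every $M_U$ is a line, $\Gamma$ acts faithfully on $\Omega$, and the visible elements are those with a fixed point in~$\Omega$. If $G_k$ has a fixed point in $\Omega$, we are done. This happens if $|\Omega|\leq2$, since the visible elements generate. It also happens if $|\Omega|=3$, since $D$ is then the product of $\Q$ and an imaginary quadratic field.

In the remaining case $|\Omega|=4$, and $D$ is a product of CM fields. Complex conjugation splits $\Omega$ into two pairs and commutes with $\Gamma$. The only nontrivial elements of $\Gamma$ that can have a fixed point are therefore the transpositions $a,b$ of these pairs. If $\Gamma$ has no fixed point, then $\Gamma=\langle a,b\rangle$.

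Let $G_a$ and $G_b$ be the preimages of $\langle a\rangle$ and $\langle b\rangle$ in $G_k$. They are normal subgroups with product $G_k$, and their union is the set of visible elements. Each is the stabilizer of a point of $\Omega$, so $\eps$ is a character on each. Set
$$
\chi(xy)=\eps(x)\eps(y)\qquad(x\in G_a,\ y\in G_b).
$$
This is well defined. It is multiplicative because $xy\,x'y'=x(yx'y^{-1})\,yy'$ and $\eps$ is invariant under conjugation. So $\chi$ is the required character.

\subsection{The noncommutative case}
Here $D$ is a quaternion algebra over $\Q$, possibly split, or the algebra of $2\times2$ matrices over an imaginary quadratic field. Thus $|\Omega|\leq2$ and each $M_U$ has dimension $2$. Visible elements act trivially on $\Omega$, hence so does $G_k$. Fix $U\in\Omega$ and drop it from the notation. When $|\Omega|=2$, the traces of $s$ on the two factors of $D\otimes\C$ are complex conjugate. So in either case $s$ is visible exactly when $\Tr\theta(s)\neq0$.

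The maps $\theta$ and $\theta'$ define homomorphisms $G_k\to\mathrm{PGL}_2(\C)\simeq\mathrm{SO}_3(\C)$ with finite image. By \eqref{block}, the associated three-dimensional representations have the same character $|\Tr\theta|^2-1$. They are therefore conjugate under $\mathrm O_3(\C)=\mathrm{SO}_3(\C)\times\{\pm1\}$, hence under $\mathrm{PGL}_2(\C)$; compare \cite{Ram00}. After a suitable identification of $M$ with $M'$, we get $\theta'(s)=\chi(s)\theta(s)$ for a finite order character $\chi$ of $G_k$. By \eqref{block}, $\chi=\eps$ on visible elements. As these generate $G_k$, the character $\chi$ is quadratic.

This proves the first assertion of Theorem \ref{surfaces}. The second follows because its hypothesis forces $K_0=k$. \qed

\section{Examples}\label{examples}

The first two examples prove Theorem \ref{main} ii). Both use the following standard facts about an abelian scheme over a nonempty open subset $S$ of an affine space over~$\Q$. The geometric endomorphisms of the generic fiber commute with $\cM^0$, where $\cM$ is the Zariski closure of the topological monodromy group. Moreover, some fiber over a point of $S(\Q)$ has the same geometric endomorphism algebra as the generic fiber. The second fact follows from Hilbert irreducibility for $\ell$-adic representations and Faltings' theorem; see \cite[\S10.6]{Ser89} and \cite[\S1]{Noo95}.

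We also use Schur's lemma in the following form. Two representations of $\cM$ that are irreducible and isomorphic over $\cM^0$ differ by a character of $\cM$.

\subsection{Dimension two}
Let $J_t$ be the Jacobian of
$$
y^2=x^5-5x^3+5x+t.
$$
It has real multiplication by $E=\Q(\sqrt5)$, induced by $u\mapsto\zeta_5u$ after the substitution $x=u+u^{-1}$ \cite{TTV91}. In particular $G_\Q$ acts on $E$ through $\Gal(\Q(\sqrt5)/\Q)$. The two eigenspaces $V_1,V_2$ of $E$ in complex cohomology are symplectic planes.

At $t=\pm2$ the curve acquires two nodes and becomes rational. The local monodromy there is thus a nontrivial unipotent element on each $V_i$. Rescaling $x$ by $t^{1/5}$ and $y$ by $t^{1/2}$ shows that the monodromy at infinity has the four primitive tenth roots of unity as eigenvalues. They are $\eta^{\pm1}$ on $V_1$ and $\eta^{\pm3}$ on $V_2$, for one such root~$\eta$.

So on each $V_i$ the two unipotent elements have distinct fixed lines, and they generate a Zariski dense subgroup of $\mathrm{SL}(V_i)$. The ratios of the eigenvalues at infinity show that $V_1$ and $V_2$ do not differ by a character. Hence the commutant of $\cM^0$ is $E\otimes\C$.

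For a suitable $t\in\Q$ we conclude that $\End^0(J_{t,\Qbar})=E$ and $K=\Q(\sqrt5)$. Since $2+\sqrt5$ has norm $-1$, Corollary \ref{cyclic} gives the required pair.

\subsection{Even dimension at least four}
Let $g=2r$ with $r\geq2$. Put $e=2$ if $r\equiv7\pmod8$, and $e=1$ otherwise, so that $8\nmid r+e$. Let $h\in\Q[x]$ be monic of degree $r$ with distinct nonzero roots. Consider the curves
$$
y^8=x^eh(x)\qquad\text{and}\qquad y^8=-x^eh(x).
$$
Let $A_h$ and $A'_h$ be the abelian subvarieties of their Jacobians on which $y\mapsto-y$ acts as $-1$. The automorphism $y\mapsto\zeta y$, with $\zeta=\zeta_8$, gives an action of $E=\Q(\zeta)$ on both.

\begin{lemma}\label{simple}
The variety $A_h$ has dimension $g$, and $h$ can be chosen so that $\End^0(A_{h,\Qbar})=E$.
\end{lemma}

\begin{proof}
The complex cohomology of $A_h$ is the sum of the eigenspaces $V_j$ of $\zeta$, for $j\in\{1,3,5,7\}$. Each is the first cohomology of a rank one local system with nontrivial local monodromy at $r+2$ points, namely $0$, $\infty$ and the roots of $h$. So $\dim V_j=r$ and $\dim A_h=2r$.

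We recall the monodromy of $V_j$ as $h$ varies; see \cite{DM86}, and \cite{McM13} for $e=1$. It preserves a nondegenerate hermitian form. A chain of $r$ arcs through $0$ and the roots of $h$ gives a basis $\delta_1,\dots,\delta_r$ in which consecutive vectors are not orthogonal. The monodromy group is generated by unitary reflections along these vectors. Up to replacing $j$ by $-j$, the nontrivial eigenvalue is $\zeta^{j(e+1)}$ for the loop of a root around $0$, and $-\zeta^j$ for the exchange of two roots. Thus all the generators have order greater than $2$, and one has order $8$.

We show that $\cM^0$ acts irreducibly on $V_j$, by an argument in the style of \cite{BH89}. An invariant subspace either contains $\delta_i$ or is orthogonal to it, so $\cM$ acts irreducibly. A reflection that permutes the summands of a direct sum decomposition nontrivially has order $2$, so the action is primitive. By Clifford theory, $V_j=U\otimes W$, where $U$ is irreducible for $\cM^0$ and $\cM$ acts through $\GL(U)\otimes\GL(W)$. Such a group contains no reflection of finite order if both factors have dimension at least $2$.

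Suppose that $\dim U=1$. Then $\cM^0$ acts by scalars, hence trivially, because the determinant has finite order. The image of $\cM$ is then a finite primitive reflection group of rank at least $2$. Such a group has no reflection of order greater than $5$ \cite{ST54}, a contradiction. Therefore $U=V_j$.

If $V_j$ and $V_{j'}$ are isomorphic over $\cM^0$, they differ by a character of $\cM$. Comparing the eigenvalues of an exchange of two roots gives $j'=j$ when $r\geq3$, and $j'\equiv\pm j\pmod 8$ when $r=2$. For $r\geq3$, the commutant of $\cM^0$ is thus $E\otimes\C$, as required.

Let $r=2$, and let $R$ be the geometric endomorphism algebra of the generic fiber. We have shown that $\sqrt2\in E$ is central in $R$, and that $E$ is its own centralizer. If $R\neq E$, some nonzero $\varphi\in R$ therefore anticommutes with $\zeta^2$. It maps $V_j$ to $V_{-j}$. Being rational, it is nonzero on every $V_j$, hence bijective. It also preserves holomorphic differentials. However, on $y^8=xh(x)$ the form $x^i\,dx/y^b$, with $i\geq0$ and $1\leq b\leq 7$, is holomorphic exactly when $8(i+1)<3b$. The holomorphic parts of the eigenspaces for $b=1$ and $b=7$ thus have dimensions $0$ and $2$. This contradiction shows that $R=E$.
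\end{proof}

\begin{proposition}
For $h$ as in Lemma \ref{simple}, the varieties $A_h$ and $A'_h$ are geometrically simple, satisfy \eqref{T}, and are not quadratic twists.
\end{proposition}

\begin{proof}
The map $y\mapsto\zeta_{16}y$ shows that $A'_h$ is the twist of $A_h$ by the cocycle $s\mapsto s(\zeta_{16})/\zeta_{16}\in E^\times$. Both are geometrically simple by Lemma \ref{simple}, and $K=\Q(\zeta_8)$. On $G_K$ the cocycle is the quadratic character cutting out $\Q(\zeta_{16})$, so Lemma \ref{cocycle} gives \eqref{T}. If the varieties were quadratic twists, this character would extend to a quadratic character of $G_\Q$, by Lemma \ref{sign}. Then $\Q(\zeta_{16})$ would be a compositum of quadratic fields, which it is not.
\end{proof}

\subsection{A threefold}\label{threefold}
Let $k=\Q(\sqrt{-6})$. Let $E_1,E_2,E_3$ be elliptic curves over $k$ with geometric complex multiplication by $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-3})$. Let $\varphi_n$ be the quadratic character of $k(\sqrt{-n})/k$. These three characters are nontrivial, and their product is trivial. Put
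$$
A=E_1\times E_2\times E_3,\qquad A'=E_1\times E_2\times (E_3)_{\varphi_1}.
$$

\begin{proposition}
At all but finitely many primes, the Frobenius polynomials of $A$ and $A'$ agree up to $T\mapsto\pm T$. Moreover $K_0=k$, but $A'$ is not a quadratic twist of~$A$.
\end{proposition}

\begin{proof}
We have $\Gamma=\{1,\sigma_1,\sigma_2,\sigma_3\}$, where $\sigma_n$ generates the kernel of $\varphi_n$. At a prime with $\varphi_n=-1$, the curve $E_n$ has trace $0$, so its Frobenius polynomial is even. Hence the polynomials of $A$ and $A'$ are equal at primes with Frobenius $1$, $\sigma_1$ or $\sigma_2$. They differ by $T\mapsto-T$ at primes with Frobenius $\sigma_3$.

Since $t(\sigma_n)=2$, every element is visible and $K_0=k$. The function $\eps$ factors through $\Gamma$ and takes the values $1,1,1,-1$. It is not a character, so Lemma \ref{sign} shows that $A'$ is not a quadratic twist of $A$.
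\end{proof}

\begin{remark}
The proof in \cite[\S5.2]{Fit21} uses that three nontrivial quadratic characters with trivial product cannot all come from imaginary quadratic fields. This is true when $k$ has a real place, but it fails for the field above.
\end{remark}

\begin{thebibliography}{CHW24}

\bibitem[ACF25]{ACF25} E. Ambrosi, N. Coppola, F. Fit\'e, \emph{Geometrically simple counterexamples to a local-global principle for quadratic twists}, arXiv:2501.04803.

\bibitem[BH89]{BH89} F. Beukers, G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[CFS19]{CFS19} E. Costa, F. Fit\'e, A.V. Sutherland, \emph{Arithmetic invariants from Sato--Tate moments}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 823--826.

\bibitem[CHW24]{CHW24} A.C. Cojocaru, A. Hinz, T. Wang, \emph{Quantitative upper bounds related to an isogeny criterion for elliptic curves}, arXiv:2404.12466.

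\bibitem[CLL26]{CLL26} N. Coppola, L. La Porta, M. Longo, \emph{On the local-global principle for twists of abelian varieties and Galois representations}, arXiv:2602.17299.

\bibitem[DM86]{DM86} P. Deligne, G.D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem[Fal83]{Fal83} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fit21]{Fit21} F. Fit\'e, \emph{On a local-global principle for quadratic twists of abelian varieties}, arXiv:2108.11555.

\bibitem[McM13]{McM13} C.T. McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. \textbf{355} (2013), 893--946.

\bibitem[Noo95]{Noo95} R. Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. \textbf{97} (1995), 161--171.

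\bibitem[PR10]{PR10} V.M. Patankar, C.S. Rajan, \emph{Locally potentially equivalent Galois representations}, arXiv:1010.5393.

\bibitem[Raj98]{Raj98} C.S. Rajan, \emph{On strong multiplicity one for $\ell$-adic representations}, Internat. Math. Res. Notices (1998), no. 3, 161--172.

\bibitem[Ram00]{Ram00} D. Ramakrishnan, \emph{Recovering modular forms from squares}, appendix to an article of W. Duke and E. Kowalski, Invent. Math. \textbf{139} (2000), 1--39.

\bibitem[Ser81]{Ser81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 323--401.

\bibitem[Ser89]{Ser89} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, Braunschweig, 1989.

\bibitem[ST54]{ST54} G.C. Shephard, J.A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[TTV91]{TTV91} W. Tautz, J. Top, A. Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. \textbf{43} (1991), 1055--1064.

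\end{thebibliography}
\end{document}
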